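# Optimal Cyclic Orbit Codes and the Parity of the Ambient Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic orbit code in $\mathcal G_q(k,n)$ is called optimal if it has $(q^n-1)/(q-1)$ codewords and minimum distance $2k-2$. Such codes were conjectured to exist whenever $n\ge 2k$, and for $q\ge3$ they are known to exist when $n$ is even. We show that for odd $n$ the conjecture fails in a range of polynomial width. There is an absolute constant $\gamma>0$ such that, for large $n$, for $q$ large in terms of $n$, and for $n/2-n^\gamma\le k\le n/2$, an optimal code exists if and only if $n$ is even.

## I. Introduction and related work

In random network coding, messages are subspaces of $\mathbb F_q^n$ [9]. A cyclic orbit code is the orbit of a $k$-dimensional subspace under a cyclic subgroup of $\mathrm{GL}_n(\mathbb F_q)$. Trautmann, Manganiello, Braun and Rosenthal [12] determined the cardinality and minimum distance of such a code from the multiset of quotients of the elements of its starting point. This leaves open which parameters can occur. In the journal version of [12] they conjectured that cardinality $(q^n-1)/(q-1)$ and distance $2k-2$ can be attained whenever $n\ge2k$. We call such codes *optimal*.

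The starting points of optimal codes are the Sidon spaces of Bachoc, Serra and Zémor [1], which satisfy $k\le n/2$ if $k\ge3$. Roth, Raviv and Tamo [11] proved the conjecture for even $n$ and $q\ge 3$. They also gave Sidon spaces of dimension $k$ when $k\mid n$ and $n\ge3k$, and of dimension $\lfloor (n-2)/4\rfloor$ for all $n\ge6$. The conjecture fails for $(q,n,k)=(2,8,4)$ [6], and small cases with $k=(n-1)/2$ are discussed in [2]. We know of no published upper bound below $\lfloor n/2\rfloor$ for an infinite family of parameters.

Our main result bounds the distance for all starting points at once.

**Theorem 1.** *There are absolute constants $\gamma>0$ and $n_0$, and a function $q_0(n)$, with the following property. Let $n\ge n_0$ be odd and let $q\ge q_0(n)$. Then for every $\mathbb F_q$-subspace $U\le\mathbb F_{q^n}$ of dimension at least $n/2-n^\gamma$ there is $\alpha\in\mathbb F_{q^n}\setminus\mathbb F_q$ with $\dim(U\cap\alpha U)\ge2$.*

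**Corollary 2.** *Let $n\ge n_0$, $q\ge \max(3,q_0(n))$ and $n/2-n^\gamma\le k\le n/2$. An optimal cyclic orbit code exists in $\mathcal G_q(k,n)$ if and only if $n$ is even.*

*Proof.* For even $n$ see [11]. If a matrix $A$ generates an orbit of size $(q^n-1)/(q-1)$, then $\mathbb F_q[A]$ has $q^n-1$ units. It is therefore the field $\mathbb F_{q^n}$, and the orbit is $\{\alpha U:\alpha\ne0\}$. Now apply Theorem 1. ∎

The proof finds a Frobenius-stable irreducible component of the variety $ab=cd$ and applies the Lang–Weil bound [10]. This is a familiar strategy for rank-metric codes, see e.g. [4], and the work lies in finding the component. We also borrow the atom argument from the theory of Cayley graphs [8], interpolation on hyperplane arrangements [3], and the polynomial method [7].

Section II sets up the geometry. Section III proves general position statements, and it is the only place where the parity of $n$ is used. Section IV constructs explicit families of solutions, each lying on a unique component. Section V shows that one of these components is stable. Section VI lists what remains open.

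## II. Background

### A. The geometric point of view

A $k$-dimensional subspace $U\le\mathbb F_{q^n}$ is *Sidon* if $\dim(U\cap\alpha U)\le1$ for all $\alpha\notin\mathbb F_q$. Subspaces of Sidon spaces are Sidon.

Let $K$ be the algebraic closure of $\mathbb F_q$, and index the coordinates of $K^n$ by $\mathbb Z_n$. Let $V\le K^n$ be the $k$-dimensional span of the vectors $(u^{q^i})_i$, $u\in U$. The map $\sigma(v)_i=v_{i-1}^q$ preserves $V$. In the coordinates given by a basis of $U$ it is the usual Frobenius map.

For $X\subseteq\mathbb Z_n$ let $r(X)$ be the dimension of the projection of $V$ to $X$. This function is submodular and translation invariant. By the Moore determinant,

$$r(\{s,s+t,\dots,s+(k-1)t\})=k\quad\text{whenever }\gcd(t,n)=1.\tag{1}$$

Put $\mathbb V=V\otimes K^2$. An element $x\in\mathbb V$ has coordinates $x_i\in K^2$, and $i$ is a *zero* of $x$ if $x_i=0$. Scalars are extended without comment. Define

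$$Z=\{(x,y)\in\mathbb V\times\mathbb V:\ x_i\wedge y_i=0\text{ for all }i\}.$$

A point $(x,y)$ is *nontrivial* if the two components of $x$ are linearly independent in $V$, and $x,y$ are linearly independent in $\mathbb V$.

**Lemma 3.** *There is $q_0(n)$ such that, for $q\ge q_0(n)$, $U$ is not Sidon if a $\sigma$-stable irreducible component $\Omega$ of $Z$ contains a nontrivial point.*

*Proof.* The variety $\Omega\subseteq K^{4k}$ is absolutely irreducible, is defined over $\mathbb F_q$, and has degree at most $2^n$. Its trivial points lie on a quartic hypersurface that does not contain it. By [10], $\Omega$ has a nontrivial rational point once $q$ is large in terms of $n$. Write this point as $x=(a,d)$, $y=(c,b)$ with $a,b,c,d\in U$. Then $ab=cd$, $\alpha=d/a\notin\mathbb F_q$, and $a,c$ are independent. So $\alpha a$ and $\alpha c$ are independent elements of $U\cap\alpha U$. ∎

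### B. The asymptotic point of view

Suppose that Theorem 1 is false for this $q_0$. Passing to subspaces, we get a sequence of Sidon spaces with $n$ odd, $n\to\infty$, $q\ge q_0(n)$ and

$$n=2k+e,\qquad 1\le e\le n^{o(1)}.$$

We will find a component as in Lemma 3, which is a contradiction.

A quantity is *small* if it is at most $n^{o(1)}$. A probability is *negligible* if it is $O(n^{-c})$ for some $c>0$. Otherwise it is at least $n^{-o(1)}$ along a subsequence. An event holds *w.h.p.* if its complement is negligible.

A *sample* is a list of small length with independent entries, each uniform on a coset of a subgroup of $\mathbb Z_n$ of small index. It is *uniform* if all entries are uniform on $\mathbb Z_n$. We identify a sample with its set of entries, and write $R\cup j$ for $R$ with a further random entry $j$. We use three facts throughout.

- A set of size $O(n^{1-c})$ that is fixed in advance is w.h.p. missed by a sample.
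- By rejection sampling, a sample can w.h.p. be realised inside a uniform one. Conditioned on the cosets containing the draws, the longer list is again a sample.
- A statement valid for all samples applies to the worst one for each $n$. So such conditioning is allowed, and so are union bounds over a small number of events.

## III. General position

### A. Connectivity

Put $\kappa(X)=r(X)-k|X|/n$. This function is submodular and translation invariant. Averaging (1) over $s$ shows that it is nonnegative.

**Lemma 4.** *Let $G\le\mathbb Z_n$ have index $d>1$. Every nonempty proper union $X$ of cosets of $G$ has $\kappa(X)\ge(k-1)/d$.*

*Proof.* An element $\alpha\in\mathbb F_{q^d}\setminus\mathbb F_q$ acts on $K^n$ by a vector that is constant on the cosets of $G$. So $V$ and $\alpha V$ both lie in the direct sum of the projections of $V$ to the cosets, which has dimension $k+d\kappa(G)$. Both contain the direct sum of the subspaces of $V$ supported on the cosets, which has dimension $k-d\kappa(G^c)$. Since $\dim(V\cap\alpha V)\le1$, the claim holds for $G$ and $G^c$.

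Now take $X$ minimising $\kappa$, with $\min(|X|,|X^c|)$ least. Suppose $|X|<n/2$. If a translate $X'$ meets $X$, then $X\cap X'$ is also a minimiser by submodularity, so $X'=X$. Thus $X$ is a coset of a subgroup containing $G$, and the first paragraph applies to that subgroup. If $|X|>n/2$, argue with complements. ∎

**Lemma 5.** *For large $n$, every $X$ satisfies $\min(|X|,|X^c|)\le\kappa(X)^2n^{0.34}$.*

*Proof.* Write $\kappa=\kappa(X)$. We bound the Fourier coefficients of $1_X$ at the characters $\xi$ of order $d>1$.

Let $d\le n^{2/3}$ and let $G$ have index $d$. Let $X_s$ be the union of the cosets that meet $X$ in at least $s$ points. Applying submodularity to the translates of $X$ by $G$ gives $\sum_s\kappa(X_s)\le|G|\kappa$. By Lemma 4, the numbers of points of $X$ in any two cosets differ by at most $n\kappa/(k-1)\le3\kappa$. By Parseval's identity on $\mathbb Z_d$, these characters contribute at most $9\kappa^2d^2$ to $\sum|\hat1_X(\xi)|^2$.

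Let $d>n^{2/3}$. Choose a unit $t$ with $\xi(t)=\exp(2\pi i/d)$, and put $I=\{0,t,\dots,(k-1)t\}$. Since $n/d$ is odd,

$$|\hat1_I(\xi)|=\frac{|\sin(\pi k/d)|}{\sin(\pi/d)}=\frac{\cos(\pi e/2d)}{\sin(\pi/d)}\ge\frac d{2\pi}.$$

By (1), the function $s\mapsto|X\cap(I+s)|$ exceeds its mean by at most $\kappa$. Its $\ell^1$-distance from the mean is therefore at most $2n\kappa$. Hence $|\hat1_X(\xi)|\le4\pi\kappa n/d$, and these characters contribute at most $16\pi^2\kappa^2n^2/d$.

Summing over the $n^{o(1)}$ divisors of $n$ gives $|X||X^c|\le\kappa^2n^{4/3+o(1)}$. ∎

### B. Regular sets

Define integer-valued submodular functions

$$\lambda(X)=2r(X)-|X|=2\kappa(X)-e|X|/n,\qquad \lambda'(X)=\lambda(X^c)+e.$$

Let $\theta$ be one of them and let $M=\lceil n^{1/5}\rceil$. If $|X|\le n/2$ and $\theta(X)<M$, then $|X|\le n^{3/4}$ by Lemma 5, and so $\theta(X)\ge0$. Adding a point increases $\theta$ by at most one. It follows that

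$$A\mapsto\min\big(\{M\}\cup\{\theta(X):A\subseteq X,\ |X|\le n/2\}\big)$$

is the rank function of a translation invariant matroid whose proper flats have at most $n^{3/4}$ elements. Call the two matroids $\mathcal M$ (for $\lambda$) and $\mathcal M'$ (for $\lambda'$).

A small set is *regular* if it is independent in both matroids and is a flat of $\mathcal M$. Subsets of regular sets are regular. If $S$ is regular and $|X|\le n/2$, then

$$\lambda(X),\ \lambda'(X)\ge|X\cap S|,\qquad \lambda(X)>|S|\ \text{ if }X\supsetneq S.\tag{2}$$

**Lemma 6.** *Every sample is w.h.p. regular, with distinct entries.*

*Proof.* We may assume that the sample is uniform, of length $m$. It is w.h.p. independent in both matroids, because proper flats have at most $n^{3/4}$ elements.

The closure of $\emptyset$ in $\mathcal M$ is translation invariant, hence empty. The closure of $\{0\}$ is a subgroup $G$ with $\lambda(G)=1$. Lemma 4 gives $r(G)\ge(2k-1)|G|/n>|G|-1$, so $G$ is trivial. Thus a point outside an independent list but in its closure depends on at least two entries.

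A uniform list of length $M-1$ is dependent with probability $O(n^{-1/20})$, and its closure has at most $n^{3/4}$ points. Take a random sublist of small length $m'$. The probability that some point of its closure depends on at least four entries is

$$O\big(n^{-1/20}+n^{3/4}(m'/M)^4\big),$$

which is negligible.

Suppose that the sample is independent but not closed with probability $p\ge n^{-o(1)}$. Among $\lceil4m/p\rceil$ independent copies, at least $m$ have this property with probability at least $1/2$. From each of the first $m$ such copies choose, uniformly, a new point of its closure. By translation invariance these points form a uniform sample. With probability $p$ it is independent and has a new point $i$ in its closure.

The point $i$ depends on at least two chosen points. If the union of the copies is independent, the exchange axiom shows that $i$ depends on every entry on which these points depend. There are at least four such entries. This contradicts the previous paragraph. ∎

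From now on, unions of the samples in use are tacitly regular.

### C. Prescribing slopes

Let $J$ be regular, $T=J^c$, and $h=|J|-e=2k-|T|\ge1$. Let $\beta_i$ ($i\in T$) be algebraically independent over $K$, and put $b_i=(1,\beta_i)$ and $\mathbb K=K(\beta_T)$. Define the $\mathbb K$-space

$$H=H(J)=\{x\in\mathbb V:\ x_i\in\langle b_i\rangle\text{ for all }i\in T\}.$$

On $H$ we write $x_i=t_i(x)b_i$, where the $t_i$ are linear forms. For $S\subseteq T$ put

$$H_S=\{x\in H:t_i(x)=0\text{ for }i\in S\},\qquad A_S=\{x\in\mathbb V:x_i=0\text{ for }i\in S\}.$$

**Lemma 7.**

1. *Over any extension of $\mathbb K$, a nonzero $x\in H$ has at most $n^{3/4}$ zeros in $T$. The same holds with the dual code $V^\perp$ in place of $V$.*
2. *Let $S\subseteq T$ be regular with $|S|<h$. Then $\dim H_S=h-|S|$. The generic point $x$ of $H_S$ has no zeros outside $S$, and it is a generic point of $A_S$ over $K$.*

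*Proof.* Let $x\ne0$ have zero set $X$, and put $X_0=X\cap T$. After scaling $x$ by a new transcendental, $\mathbb K(x)/\mathbb K$ has positive transcendence degree. Since $x$ determines $\beta_i$ for $i\in T\setminus X$,

$$1\le\operatorname{trdeg}(\mathbb K(x)/\mathbb K)\le2(k-r(X))-|T\setminus X|\le h-\lambda(X_0).\tag{3}$$

If $|X_0|>n/2$, then $\lambda(X_0)=\lambda'(X_0^c)-e\ge h$ by (2), which is impossible. So $|X_0|\le n/2$ and $\lambda(X_0)<h$, whence $|X_0|\le n^{3/4}$. Passing to $V^\perp$ interchanges $\lambda$ and $\lambda'$ and replaces $e$ by $-e$. This proves 1).

For 2), note that $\dim H_S\ge h-|S|$. Then (2) and (3) force $X_0=S$, with equality in the last two inequalities of (3). So $r(X)=r(S)$, which gives $X=S$ by (2). Also $K(x)$ has transcendence degree $2(k-|S|)=\dim A_S$ over $K$. ∎

In the situation of 2), $K(x)$ is purely transcendental over $K(\beta_{T\setminus S})$, and the $\beta_i$ with $i\in S$ are algebraically independent over $K(x)$.

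**Lemma 8.** *Let $R\subseteq T$ be regular and let $I$ be a sample. Consider homogeneous polynomials of small degree on $H_R$, fixed before $I$ is drawn. If $\dim H_R\ge|I|+1$, a nonzero polynomial w.h.p. stays nonzero on $H_{R\cup I}$. If $\dim H_R\ge|I|+2$, coprime polynomials w.h.p. stay coprime.*

*Proof.* Add one entry at a time. A polynomial of degree $D$ vanishes on at most $D$ hyperplanes. The common zero set of a coprime pair has at most $D^2$ components of codimension two. Each of these hyperplanes or components contains a nonzero vector, so it lies in $t_i=0$ for at most $n^{3/4}$ indices $i$. A larger coprime family is handled through two general linear combinations. ∎

## IV. Solutions with prescribed zeros

For $x\in\mathbb V$ let $Y(x)=\{y:(x,y)\in Z\}$. Let $C(x)$ be the space of relations among the equations, that is,

$$C(x)=\Big\{z:\ \sum_i z_i\,x_i\wedge y_i=0\text{ for all }y\in\mathbb V\Big\}.$$

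Then $\dim C(x)=e+\dim Y(x)$. For regular $S$ and generic $x\in A_S$ put

$$u(S)=\dim Y(x),\qquad f(S)=\dim C(x)/K^S=e+u(S)-|S|.$$

Let $Z_S\subseteq Z$ be the irreducible variety whose generic point is $(x,y)$ with $y$ generic in $Y(x)$. For $j\in S$ let $\ell(S,j)\in\{0,1,2\}$ be the dimension of $\{y_j:y\in Y(x)\}$. If this space is a line, its slope is denoted by $\varphi_j\in K(x)\cup\{\infty\}$.

Below, $J$ is an independent uniform sample of suitable length. For $x\in H_S$ consider the linear system

$$Y_S(x)=\{y\in H(J\cup S):\ x_i\wedge y_i=0\text{ for }i\in J\}.$$

Its matrix has $|J|$ rows and $h+|S|$ columns, and is linear in $x$. By Cramer's rule, its generic kernel and its generic row relations have polynomial bases of degree at most $|J|$.

For a row relation $w$ there are unique coefficients $\rho_i=\rho_i(x,w)$, bilinear in $(x,w)$, such that

$$\sum_{i\in J}w_i\,x_i\wedge y_i+\sum_{i\in T}\rho_i\,b_i\wedge y_i=0\quad\text{for all }y\in\mathbb V.$$

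The relations of $Y_S$ are those relations of $Y_\emptyset$ for which $\rho_i=0$ for $i\in S$. Always $Y_S(x)\subseteq Y(x)$. If $x$ has no zeros in $T\setminus S$, then equality holds, and $z=(w,\rho_i/t_i)$ identifies the relations of $Y_S$ with $C(x)/K^S$.

### A. Adding a zero

**Lemma 9.** *Let $S=R\cup j$ and $I$ be samples. The following hold w.h.p.*

1. *At the generic point of $H_S$ we have $\dim Y_R(x)=u(R)$. Moreover $u(S)=u(R)+\min(1,\ell(S,j))$.*
2. *$\ell(S\cup I,j)\ge\ell(S,j)$. If both are $1$, then $\varphi_j$ on $H_{S\cup I}$ is the restriction of $\varphi_j$ on $H_S$.*

*Proof.* For 1), apply Lemma 8 to a largest nonzero minor. Then note that $Y_R(x)=\{y\in Y(x):y_j\in\langle b_j\rangle\}$ and that $\beta_j$ is transcendental over $K(x)$. For 2), take a polynomial basis of $Y_S$, and apply Lemma 8 to a nonzero entry or $2\times2$ minor of its coordinates at $j$. ∎

Given $m_0$, call a sample *rich* if, for some small $d\mid n$, it has at least $m_0$ entries uniform on each residue class modulo $d$.

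**Lemma 10.** *After passing to a subsequence, there are a small $m_0$ and numbers $\ell\in\{1,2\}$ and $f$ such that every rich sample $S$ w.h.p. satisfies $f(S)=f$ and $\ell(S,j)=\ell$ for all $j\in S$.*

*Proof.* Taking $h=2$ shows $u(\emptyset)\le2$. Also $u(S)\ge|S|-e$. Grow a uniform sample for $4(e+2)$ steps. By Lemma 9, w.h.p. at most $e+2$ steps have $\ell(S,j)=0$. So for some small length $m$ we have $\ell(S,j)\ge1$ with probability at least $1/2$.

If $\ell(S,j)=2$ is negligible for uniform samples of every small length, put $\ell=1$ and $\eta=1/2$. Otherwise put $\ell=2$, and choose a small length $m$ and a subsequence on which this event has probability $\eta\ge n^{-o(1)}$. By translation invariance, these probabilities do not change when we condition on $j$.

Let $m_0=m\lceil\eta^{-1}\log^2n\rceil+1$. For $j$ in a rich sample $S$, the other entries contain a uniform sample of length $m_0-1$: draw residues at random and pick unused entries. Cut it into blocks of length $m-1$. W.h.p. some block $B$ has $\ell(B\cup j,j)\ge\ell$, and so $\ell(S,j)\ge\ell$ by Lemma 9. If $\ell=1$, the reverse inequality follows by embedding $S$ in a uniform sample.

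Consequently, adding an entry to a rich sample w.h.p. leaves $f(\cdot)$ unchanged. So independent rich samples satisfy $f(S)=f(S\cup S')=f(S')$ w.h.p., and this common value is $f$. ∎

### B. The case $\ell=1$

**Lemma 11.** *Let $\ell=1$, let $S$ be rich, $j\in S$ and $h\ge|S|+2$. Then w.h.p. $\varphi_j$ is not constant on $H_S$.*

*Proof.* Suppose that, with non-negligible probability, $\varphi_j$ is a rational function $\psi$ of the slopes $\beta_i$ with $i\in T\setminus S$. For a further uniform entry $i$, Lemma 9 shows that w.h.p. $\varphi_j=\psi$ also on $H_{S\cup i}$. There $\beta_i$ is transcendental over $K(x)$, so $\psi$ does not involve $\beta_i$. Hence, for some $c>0$ and with probability $n^{-o(1)}$, $\varphi_j$ is a function of at most $n^{1-c}$ slopes.

Let $S^*$ be the union of a small number of independent copies of $S$, chosen so that w.h.p. at least $2e+3$ copies have this property. Put $m=|S^*|$ and $u=u(S^*)$, so that $m-e\le u\le m+2$. For generic $x\in A_{S^*}$ let $\beta_i$ be the slope of $x_i$ if $i\notin S^*$, and let $\beta_i=\varphi_i$ if $i\in S^*$. Let $\Lambda\subseteq(\mathbb P^1)^n$ be the locus of $\beta$. Let $J^*$ be a new uniform sample of length $2m+e+4$.

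W.h.p. the $2e+3$ relations $\beta_j=\psi$ persist on $\Lambda$, and the variables of each $\psi$ avoid $S^*\cup J^*$. So the projection $\pi$ that forgets the coordinates in $J^*$ has an image of codimension at least $2e+3$. We show that this codimension is at most $2e+2$.

Let $b_i$ span the line of slope $\beta_i$. We have $Y(x)=\{y:y_i=t_i(y)b_i\text{ for all }i\}$. The space

$$P=\Big\{w:\sum_i w_i\,b_i\wedge y_i=0\text{ for all }y\in\mathbb V\Big\}$$

has dimension $u+e$, and $(w_ib_i)_i\in V^\perp\otimes K^2$ for $w\in P$. By Lemma 7.2, the slopes outside $S^*$ and $m+e+1$ suitable further indices are algebraically independent. Hence $\dim\Lambda\ge n-2m-e-1$. Also, by Lemma 7.1, nonzero vectors of $Y(x)$ and of $P$ have at most $2n^{3/4}$ zeros.

The kernel $Y(x)$ has constant dimension near the generic point of $\Lambda$. So every tangent vector of $\Lambda$ is orthogonal to all products $(w_it_i(y))_i$. For $s<2u+e-1$, split the first $s$ entries of $J^*$ into two parts of sizes at most $u+e-1$ and $u-1$. Choose $w\ne0$ vanishing on the first part and $y\neq0$ vanishing on the second. The product vanishes on the first $s$ entries and w.h.p. not on the next one.

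Thus the products have rank at least $2u+e-1$ on $J^*$, and the generic fibre of $\pi$ has dimension at most $|J^*|-2u-e+1$. The image therefore has codimension at most $2m-2u+2\le2e+2$. ∎

Let $R$ be rich and $h\ge|R|+3$. Let $g_R$ be the greatest common divisor of the largest nonzero minors of $Y_R$ on $H_R$. For a further entry $j$, write $\varphi_j=P_j/Q_j$ on $H_{R\cup j}$ in lowest terms over $K(\beta_{T\setminus(R\cup j)})$. Put

$$\Gamma_j=\{x\in H_{R\cup j}:P_j(x)=\beta_jQ_j(x)\}.$$

By Lemma 11 and Gauss's lemma, $\Gamma_j$ is w.h.p. an irreducible hypersurface over $\mathbb K$. Its generic point $x$ is generic in $A_{R\cup j}$ over $K$, and there $Y_R(x)=Y(x)$ has dimension $u(R)+1$.

**Lemma 12.** *W.h.p. $g_R$ vanishes on $\Gamma_j$ but not on all of $H_{R\cup j}$, and $\deg g_R\le h-|R|+2e$.*

*Proof.* All the minors vanish on $\Gamma_j$. By Lemma 8, $g_R$ stays nonzero on $H_{R\cup j}$, and the quotients of the minors by $g_R$ stay coprime there. This gives the first claim.

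For the degree, restrict the system to the span of two generic points $x,x'\in H_R$. Lemma 7.2, applied to $J\setminus i$, shows that $x_i\wedge x'_i\ne0$ for $i\in J$. So a constant kernel vector $y\in H(J\cup R)$ of this matrix pencil vanishes on $J$. If $y\ne0$ has zero set $X$, then Lemma 7.1 and (3), applied to $J\cup R$, give $|X|\le n/2$ and $\lambda(X)<|R|$. This contradicts $\lambda(X)\ge|J|$.

Thus all $u(R)$ column indices in the Kronecker form of the pencil [5, Ch. XII] are positive, and their blocks occupy at least $2u(R)$ columns. The degree of $g_R$ is at most the size of the regular part. This is at most $h+|R|-2u(R)\le h-|R|+2e$. ∎

### C. Smoothness

We return to both values of $\ell$.

**Lemma 13.** *Let $I$ be rich, let $S$ be another sample, and let $h\ge|I|+|S|+3$. W.h.p. the space $C(x)/K^I$ has a basis of rational functions on $A_I$ that is the identity matrix on some $f$ coordinates $J_0\subseteq J$ and is regular at the generic point of $A_{I\cup S}$.*

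*Proof.* Take a polynomial basis of the relations of $Y_I$ on $H_I$, and a nonzero $f\times f$ minor $G$ of this basis, on coordinates $J_0$. Let $z$ be the corresponding basis of $C(x)/K^I$, normalised on $J_0$. On $H_I$ it has poles only along $G=0$ and the hyperplanes $t_i=0$.

Fix $j\in S$, and let $x^+$ be the generic point of $A_{I\cup j}$. We first show that $z$ is regular at $x^+$. The local ring of $A_I$ at $x^+$ is regular of dimension two, with the two entries of $x_j$ as parameters. Over this ring, row and column operations reduce the equations $x_i\wedge y_i$ ($i\notin I$) to an identity block and a block $E$ that vanishes at $x^+$. The block $E$ has $f+1$ rows and $u(I)+1$ columns, and it has rank one.

Let the first row of $E$ correspond to the $j$-th equation. Its linear part is $x_j\wedge y_j$ with $y\in Y(x^+)$, which is nonzero. Write $E$ as a column $c$ with coprime entries times a row. We claim that $c_1$ is a unit.

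Otherwise $c_1$ has order one, and some entry of the row is a unit. Then the linear parts in the first row of $E$ are proportional, so $\ell=1$. Moreover $E$ vanishes along no divisor through $x^+$. But by Lemma 12 some irreducible factor of $g_I$ vanishes on $\Gamma_j$, and it is not one of the $t_i$. It defines a divisor of $A_I$ through $x^+$ on which $\dim Y(x)>u(I)$, that is, on which $E$ vanishes. This proves the claim.

So $C(x)/K^I$ extends to a subbundle near $x^+$ whose fibre maps isomorphically onto $C(x^+)/K^{I\cup j}$. By Lemmas 9 and 10, the latter space is the whole relation space of $Y_I$ at the generic point of $H_{I\cup j}$. By Lemma 8, $G$ is nonzero there, so this space projects isomorphically to $J_0$. Hence $z$ is regular at $x^+$.

Let $F$ be an equation of the polar divisor of $z$ in $A_I$. On $H_I$ it is a product of factors of $G$ and of forms $t_i$. We have just seen that no $t_j$ with $j\in S$ divides it. By Lemmas 7 and 8, the remaining factors are nonzero at the generic point of $H_{I\cup S}$. ∎

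**Proposition 14.** *If $S$ is rich, then w.h.p. $Z$ is smooth at the generic point of $Z_S$.*

*Proof.* At the generic point $(x,y)$ of $Z_S$, a relation among the differentials of the $n$ equations lies in $C(x)\cap C(y)$. This space meets $K^S$ trivially, because $y_j\ne0$ for $j\in S$. So the Jacobian has rank at least $n-f$.

It therefore suffices to find $f$ rational sections of $C$ on $\mathbb V$ that are regular and independent at the generic point of $A_S$. They reduce the local equations of $Z$ to $n-f$ equations with independent differentials. We may assume $f\ge1$, and we construct the sections by interpolation.

*Setting.* Let $|J|=|S|+m_0+e+3$ and $J'=J\cup S$. We work on $H=H(J')$, of dimension $N+1$, where $N>m_0$. Let $p$ be the generic dimension of the relation space of $Y_\emptyset$ on $H$. Put

$$D=8pN(|J'|+1),\qquad B=\binom{D+N}{N}.$$

The polynomial relations $w(x)$ that are homogeneous of degree $D-1$ form a $\mathbb K$-space of dimension at least

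$$p\binom{D-1-|J'|+N}{N}\ge(p-\tfrac18)B.$$

For such $w$, each $\rho_i(x,w(x))$ is a form of degree $D$.

Draw a uniform sample $T_1$ of length $10m_0(pD)^2$, and let $T_0$ consist of its first $D+N$ entries. By Lemma 7, the hyperplanes $t_i=0$ ($i\in T_1$) are in general position in $\mathbb P(H)$. So each $N$-subset $I\subseteq T_1$ determines a point $H_I$. By Lemmas 8–10, w.h.p. for a given $I$ the following hold at this point:

- the relation space has dimension $p$;
- the conditions $\rho_i=0$ ($i\in I$) cut out a subspace of dimension $f$;
- any $N-1$ of these conditions imply the remaining one.

Call $I$ *normal* if they hold.

*Interpolation.* First impose $\rho_i=0$ at $H_I$ for all $N$-subsets $I\subseteq T_0$ and all $i\in I$. This is $p-f$ linear conditions on $w$ for a normal $I$, and at most $|J'|$ otherwise.

A form of degree $D$ on $\mathbb P^{N-1}$ is zero if it vanishes at all intersection points of $D+N-1$ hyperplanes in general position [3]. So $\rho_i$ now vanishes on $t_i=0$ for each $i\in T_0$.

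Next, for $j\in T_1\setminus T_0$ and each $(N-1)$-subset $I\subseteq T_0$, impose $\rho_j=0$ at $H_{I\cup j}$. This holds already if $I\cup j$ is normal. Afterwards $\rho_i$ vanishes on $t_i=0$ for every $i\in T_1$.

At most $|T_1|B$ subsets are involved. By Markov's inequality, those that are not normal w.h.p. contribute at most $B/4$ conditions. The remaining space has dimension greater than $(f-1)B$. Hence it contains $f$ generically independent relations. Let $\mathbf p$ be their vector of $f\times f$ minors, and let $\tilde{\mathbf p}$ be $\mathbf p$ divided by the greatest common divisor of its entries.

*Restriction.* Choose a random sublist $I\subseteq T_1$ of length $m_0$. By general position, at each step at most $3(pD)^2$ entries make $\mathbf p$ vanish or destroy the coprimality of $\tilde{\mathbf p}$. So neither happens with probability at least $1/2$. We can therefore fix $I$ for which neither happens and Lemma 13 holds for $I,S,J$.

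On $H_I$ our $f$ relations generically span the relations of $Y_I$, and $\tilde{\mathbf p}$ is their Plücker vector with coprime entries. Let $\xi$ be the generic point of $H_I\cap A_S$. It is generic in $A_{I\cup S}$. By Lemma 13, all ratios $\tilde{\mathbf p}_\bullet/\tilde{\mathbf p}_{J_0}$ on $H_I$ are regular at $\xi$. Coprimality gives $\tilde{\mathbf p}_{J_0}(\xi)\ne0$.

So $\tilde{\mathbf p}_{J_0}$ is nonzero at the generic point of $H\cap A_S$, which is generic in $A_S$. At this point no $t_i$ vanishes, and the local ring of $H$ is that of $\mathbb V$. Normalising our relations on $J_0$ and putting $z=(w,\rho_i/t_i)$ gives the required sections. ∎

## V. A stable component

When Proposition 14 applies, let $\Omega_S$ be the unique component of $Z$ containing $Z_S$. It contains nontrivial points, and $\sigma\Omega_S=\Omega_{S+1}$.

*Proof of Theorem 1.* It suffices to find a rich sample $S$, with translation invariant distribution as a set, such that two independent copies satisfy $\Omega_S=\Omega_{S'}$ with probability greater than $1/2$. Then one component has probability greater than $1/2$, and so does its image under $\sigma$. The two coincide, and Lemma 3 gives the contradiction.

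**The case $\ell=2$.** Let $R$ be rich and let $x$ be generic in $H_{R\cup j}$. By Lemma 9 the kernel $Y_R$ has constant dimension near $x$, so $\{x\}\times Y_R(x)\subseteq Z_R$. Since $\ell=2$ and $\beta_j$ is transcendental over $K(x)$, a generic element of $Y_R(x)$ is generic in $Y(x)$.

Hence $Z_{R\cup j}\subseteq Z_R$, and $\Omega_{R\cup j}=\Omega_R$ w.h.p. For independent uniform rich samples we get $\Omega_S=\Omega_{S\cup S'}=\Omega_{S'}$ w.h.p.

**The case $\ell=1$.** Say that $j$ and $j'$ are *linked over $R$* if some irreducible factor $G$ of $g_R$ vanishes on both $\Gamma_j$ and $\Gamma_{j'}$. The assertions in the first two steps hold outside a negligible event.

*Step 1: if $j,j'$ are linked over $R$, then $\Omega_{R\cup j}=\Omega_{R\cup j'}$.* On $G=0$ the dimension of $Y_R$ is at least $u(R)+1$, with equality at the generic points of $\Gamma_j$ and $\Gamma_{j'}$. The closure in $Z$ of the kernel bundle over the generic point of $G=0$ is therefore an irreducible variety containing $Z_{R\cup j}$ and $Z_{R\cup j'}$. Now use the uniqueness of the components.

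*Step 2: let $R$ be rich, $R^+=R\cup I$ and $h=|R^+|+3$. If $j,j'$ are linked over $R^+$, they are linked over $R$.* Let $G^+$ be the linking factor of $g_{R^+}$. On $G^+=0$ we have $\dim Y_{R^+}>u(R)+|I|$, and hence $\dim Y_R>u(R)$. The minors of $Y_R$, divided by $g_R$, stay coprime on $H_{R^+}$. So $G^+$ divides the restriction of some irreducible factor $G$ of $g_R$.

Suppose that $G$ does not vanish on $\Gamma_j$. Then $G$ and $P_j-\beta_jQ_j$ are coprime on $H_{R\cup j}$, and by Lemma 8 they stay coprime on $H_{R^+\cup j}$. But by Lemma 9 both vanish on the hypersurface $\Gamma_j$ belonging to $R^+$, a contradiction. The same argument applies to $j'$.

*Step 3: exchanges within a subgroup.* Put $c=2e+3$ and $\varepsilon=1/(50c^2(m_0+1))$. For each divisor $d\le2c$ of $n$, let $R_d$ be the sample with $m_0$ entries uniform on $d\mathbb Z_n$ and $m_0+1$ entries uniform on each other class modulo $d$. Put

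$$p_d(\delta)=\Pr[\Omega_{R_d\cup0}=\Omega_{R_d\cup\delta}],\qquad \Delta=\{\delta:\ p_d(\delta)\ge1-\varepsilon\text{ for all these }d\}.$$

Let $j,j'$ be uniform, and let $s=\lceil\varepsilon^{-1}\log n\rceil$. Let $R^+$ be a uniform sample long enough to contain w.h.p., for each $d$, $s$ independent copies of the translate $R_d+j$. Take $h=|R^+|+3$.

By Lemma 12, $g_{R^+}$ has at most $c$ irreducible factors, and w.h.p. one of them vanishes on $\Gamma_j$. By the Cauchy–Schwarz inequality, $j$ and $j'$ are linked over $R^+$ with probability at least $1/c$, up to a negligible error.

By Steps 1 and 2, such a link gives equal components for all $s$ copies. If $j'-j\notin\Delta$, then for some $d$ this has probability at most $(1-\varepsilon)^s\le1/n$. Hence $|\Delta|\ge n/(2c)$.

So $\Delta$ generates a subgroup $d\mathbb Z_n$ with $d\le2c$. Every element of this subgroup is a sum of at most $6c$ elements of $\pm\Delta$, since a connected Cayley graph has diameter at most three times its order divided by the size of its generating set. The distribution of $R_d$ is invariant under $d\mathbb Z_n$. Therefore

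$$\Pr[\Omega_{R_d\cup j}=\Omega_{R_d\cup j'}]\ge1-6c\varepsilon\quad\text{for all distinct }j,j'\in d\mathbb Z_n.\tag{4}$$

*Step 4: a balanced sample.* Let $S$ have $m_0+1$ entries uniform on each class modulo $d$. Its distribution is translation invariant. Change $S$ into an independent copy $S'$ one entry at a time, staying within the same class. Each change is covered by a translate of (4), apart from negligible coincidences of entries. The total probability of failure is at most

$$2c(m_0+1)\cdot6c\varepsilon+o(1)<1/2.$$

So $S$ is the required sample. ∎

## VI. Conclusions

For large $n$ and fields that are large in terms of $n$, the existence of optimal cyclic orbit codes with $n/2-n^\gamma\le k\le n/2$ is decided by the parity of $n$. In particular, the conjecture of [12] fails for every sufficiently large odd $n$.

The result does not determine the largest dimension of a Sidon space, and we have not made $\gamma$ explicit. For odd multiples of $3$, dimension $n/3$ is attained [11], and we expect that no odd $n$ admits more than $n/3+O(1)$ over large fields. For prime $n$ a dimension count suggests $n/4+O(1)$, which would match the lower bound of [11]. We have proved neither statement, nor any bound of the form $(1/2-c)n$. The use of the Lang–Weil bound also leaves the question open for a fixed field.
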